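\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,graphicx}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{thmnn}{Theorem}

\newcommand{\Ltr}{{\reflectbox{$\Gamma$}}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oi}{\vec{\imath}}

\title[Freeness of Partial Transposes]{A Short Proof of the Freeness
Criterion for Partial Transposes of Wishart Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Mingo and Popa determined exactly when partial transposes of one Wishart matrix, taken with different block sizes, are asymptotically free. We give a short proof of their theorem, including left partial transposes, the arithmetic form of the criterion and almost sure convergence. The proof also gives an error bound for mixed moments.
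\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Wishart matrices come from multivariate statistics. In quantum information theory they serve as models of random states, and the partial transpose is used there as a test for entanglement. This has led to the study of partially transposed Wishart matrices of large size.

Cut a $bd\times bd$ matrix $X$ into $b^2$ blocks of size $d\times d$. Transposing every block in place gives the \emph{right partial transpose} $X^{\Gamma(b,d)}$. The \emph{left partial transpose} $\Ltr(b,d)$ is $\Gamma(b,d)$ followed by the usual transpose. We call both operations partial transposes, and regard them as permutations of the positions of the entries.

For a Wishart matrix $W$, the limit distribution of $W^{\Gamma(b,d)}$ was found by Aubrun \cite{aubrun} when $b=d\to\infty$, and by Banica and Nechita \cite{bn} when one parameter is fixed. In \cite{mp1}, Mingo and Popa described the freeness relations between $W$, $W^{\Gamma(b,d)}$ and their transposes. In \cite{mp2} they settled the case of arbitrary block sizes. Later papers treat unitarily invariant and multipartite ensembles \cite{mp3,py,np}. There the partial transposes refer to a common tensor decomposition of the underlying space, which is not available here: neither of two block sizes need divide the other. For Haar unitaries and different block sizes, sufficient conditions are given in \cite{mps}.

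Throughout, $W=W_N=GG^*$, where $G$ is an $M\times P$ matrix of independent, centered, circularly symmetric complex Gaussian entries with $E|g_{xj}|^2=1/M$. The sequence $M=M_N$ is strictly increasing and $P_N/M_N\to c\in(0,\infty)$. The $W_N$ are defined on one probability space, and we omit the index $N$. Put $\tr=M^{-1}\Tr$. A family of random matrices is \emph{asymptotically free} if its mixed moments with respect to $E\circ\tr$ converge to those of a free family. It is \emph{almost surely asymptotically free} if this holds almost surely with $\tr$ in place of $E\circ\tr$.

For partial transposes $\sigma,\tau$ with parameters $(b,d)$ and $(b',d')$, where $bd=b'd'=M$, let
\[
L(\sigma,\tau)=
\begin{cases}
\lcm(d,d')/\min(d,d') & \text{if both are right or both are left,}\\
\min(bd',b'd) & \text{otherwise.}
\end{cases}
\]

\begin{thmnn}[Mingo and Popa]
For $s=1,\dots,n$, let $\tau_s$ be a sequence of right partial transposes $\Gamma(b_s,d_s)$ or of left partial transposes $\Ltr(b_s,d_s)$, with $b_sd_s=M$. Assume that $b_s$ and $d_s$ have limits, finite or infinite, as $N\to\infty$. The following are equivalent:
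\begin{enumerate}
\item $W^{\tau_1},\dots,W^{\tau_n}$ are asymptotically free;
\item $W^{\tau_1},\dots,W^{\tau_n}$ are almost surely asymptotically free;
\item for all $s\ne t$, the permutation $\tau_s^{-1}\circ\tau_t$ has $o(M^2)$ fixed points;
\item for all $s\neq t$, we have $L(\tau_s,\tau_t)\to\infty$.
\end{enumerate}
\end{thmnn}

This combines the theorem in the introduction of \cite{mp2} with Theorems 4.8 and 4.13 and Corollary 4.15 there.\footnote{We use the numbering of the arXiv version. In its Theorem 4.8, the condition on least common multiples should be read with the block sizes $d_s$ in increasing order, as in its Theorem 3.2 and Corollary 4.15.} The proof in \cite{mp2} is the only earlier one known to us. We take from it the Wick expansion, the idea of counting indices by successive extension (inspired there by \cite{popa}), the removal of an interval block, and the use of the second cumulant for necessity.

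Two observations shorten the argument. First, we count one whole cycle of the Wick permutation at a time. If no cycle is an arc, then the cycle counted last saves a factor $M$. This replaces the analysis of crossings and the classification of the surviving pairings in \cite[2.5--2.7]{mp2}. Second, every partial transpose, left or right, has the form
\[
(i,j)\mapsto\big(u(i)+v(j),\,u(j)+v(i)\big),\qquad u+v=\mathrm{id}.
\]
Two of them can therefore be compared through one function of one variable. This replaces the three conditions $(\mathfrak c.1)$--$(\mathfrak c.3)$ of \cite{mp2} and their separate verifications for right and left partial transposes. Apart from Wick's formula and the basic facts on free cumulants recalled in Section \ref{sec:main}, everything is proved below.

Section \ref{sec:count} contains the counting argument, and Section \ref{sec:pt} the properties of partial transposes. Section \ref{sec:main} proves the Theorem, using a fluctuation estimate that is deferred to Section \ref{sec:as}.

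\section{Counting lemmas for symmetric entry permutations}\label{sec:count}

Rows and columns are indexed by $I=\{0,\dots,M-1\}$. We write $[m]=\{1,\dots,m\}$ and $\gamma_m=(1,2,\dots,m)\in S_m$, and $\#\pi$ is the number of cycles of a permutation $\pi$. For a bijection $\sigma$ of $I^2$, put $[X^\sigma]_{i,j}=[X]_{\sigma(i,j)}$. We call $\sigma$ \emph{symmetric} if it commutes with $(i,j)\mapsto(j,i)$. In that case $W^\sigma$ is self-adjoint, and $\sigma(i,j)$ lies on the diagonal exactly when $i=j$.

Fix symmetric $\sigma_1,\dots,\sigma_m$ and $\gamma\in S_m$. The sum
\[
Z_\gamma=\sum_{\oi\in I^m}\ \prod_{k=1}^m[W^{\sigma_k}]_{i_k,i_{\gamma(k)}}
\]
is a product of traces, one for each cycle of $\gamma$. We picture these cycles as polygons, in which \emph{side} $k$ has \emph{ends} $i_k$ and $i_{\gamma(k)}$. When $\gamma=\gamma_m$, an \emph{arc} is a non-empty set of cyclically consecutive sides, possibly all of them.

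Write $(x_k,y_k)=\sigma_k(i_k,i_{\gamma(k)})$. Wick's formula \cite[Chapter 1]{ms} states that
\[
E\prod_{k=1}^m g_{x_kj_k}\overline{g_{y_kj_k}}
=M^{-m}\,\big|\{\pi\in S_m:\ y_k=x_{\pi(k)},\ j_k=j_{\pi(k)}\text{ for all }k\}\big|.
\]
Summing over the $j_k$ and over $\oi$ gives
\begin{equation}\label{eq:wick}
E Z_\gamma=\sum_{\pi\in S_m}P^{\#\pi}M^{-m}|\cA(\pi)|
=M\sum_{\pi\in S_m}(P/M)^{\#\pi}\,\cV(\pi),
\end{equation}
where
\[
\cA(\pi)=\{\oi\in I^m:\ y_k=x_{\pi(k)}\text{ for all }k\},\qquad
\cV(\pi)=M^{\#\pi-m-1}|\cA(\pi)|.
\]

For $\oi\in\cA(\pi)$ we have $\sigma_k(i_k,i_{\gamma(k)})=(x_k,x_{\pi(k)})$. Thus \emph{the ends of side $k$ and the pair $(x_k,x_{\pi(k)})$ determine each other}. In particular, for a cycle $B$ of $\pi$, the tuple $x_B=(x_k)_{k\in B}$ determines the ends of all sides in $B$. We can therefore count $\cA(\pi)$ by choosing the tuples $x_B$ one after another.

\begin{lemma}\label{lem:cycle}
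Let $B$ be a cycle of $\pi$ of length $q$, and let $\oi$ range over $\cA(\pi)$.
\begin{enumerate}
\item[(i)] If one end of a side in $B$ is prescribed, then $x_B$ takes at most $M^{q-1}$ values.
\item[(ii)] Suppose that $\gamma=\gamma_m$ and that $B$ is not an arc. If the ends of all sides outside $B$ are prescribed, then $x_B$ takes at most $M^{q-2}$ values.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $k$ be the side in question. If $q=1$, then $x_k=y_k$, so the two ends of $k$ are equal and $x_k$ is determined. If $q\ge2$, the other end of $k$ determines the two coordinates $x_k,x_{\pi(k)}$. This gives at most $M\cdot M^{q-2}$ values.

(ii) Take two of the maximal arcs of which $B$ consists. The two outer ends of each are shared with sides outside $B$, so they are prescribed. If one of these arcs is a single side $k$, then the two coordinates $x_k,x_{\pi(k)}$ are determined, and we are done.

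Otherwise we have four distinct sides in $B$, each with a prescribed end. Let $k$ be one of them. Among the other three there is a side $l\notin\{\pi(k),\pi^{-1}(k)\}$. Then $k,\pi(k),l,\pi(l)$ are distinct, so the remaining ends of $k$ and $l$ determine four coordinates of $x_B$. This gives at most $M^2\cdot M^{q-4}$ values.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\pi\in S_m$.
\begin{enumerate}
\item[(i)] If the group generated by $\pi$ and $\gamma$ has $r$ orbits in $[m]$, then $\cV(\pi)\le M^{r-1}$.
\item[(ii)] If $\gamma=\gamma_m$ and, for some cycle $B$ of $\pi$, the tuple $x_B$ takes at most $\delta M^{|B|}$ values on $\cA(\pi)$, then $\cV(\pi)\le\delta$.
\item[(iii)] If $\gamma=\gamma_m$ and no cycle of $\pi$ is an arc, then $\cV(\pi)\le1/M$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each orbit, list the cycles of $\pi$ so that every cycle after the first has a side adjacent to a side of an earlier cycle. Any cycle may be put first. Choose the tuples $x_B$ in this order. There are at most $M^{|B|}$ choices for the first cycle of an orbit and, by Lemma \ref{lem:cycle}(i), at most $M^{|B|-1}$ for every other cycle. Hence $|\cA(\pi)|\le M^{m-\#\pi+r}$, which is (i).

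In (ii) and (iii) we have $r=1$. For (ii), put $B$ first. In (iii) there are at least two cycles, and Lemma \ref{lem:cycle}(ii) saves a factor $M$ on the last one.
\end{proof}

\section{Some results on partial transposes}\label{sec:pt}

Let $bd=M$ and write $i\in I$ as $i=\alpha d+\beta$, with $0\le\alpha<b$ and $0\le\beta<d$. Put
\[
\big(u_\sigma(i),v_\sigma(i)\big)=
\begin{cases}
(\alpha d,\beta)&\text{if }\sigma=\Gamma(b,d),\\
(\beta,\alpha d)&\text{if }\sigma=\Ltr(b,d).
\end{cases}
\]
In both cases
\begin{equation}\label{eq:uv}
\sigma(i,j)=\big(u_\sigma(i)+v_\sigma(j),\ u_\sigma(j)+v_\sigma(i)\big),
\qquad u_\sigma(i)+v_\sigma(i)=i,
\end{equation}
so $\sigma$ is symmetric. For two partial transposes $\sigma,\tau$, define
\[
h=v_\sigma-v_\tau=u_\tau-u_\sigma,\qquad
\eps(\sigma,\tau)=\frac1M\max_{a\in\mathbb Z}|h^{-1}(a)|\ \ge\ \frac1M ,
\]
and let $\fc(\sigma,\tau)$ be the number of fixed points of $\sigma^{-1}\circ\tau$.

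\begin{lemma}\label{lem:eps}
With $\eps=\eps(\sigma,\tau)$ and $L=L(\sigma,\tau)$, we have
\[
\eps^2\le\frac{\fc(\sigma,\tau)}{M^2}\le\eps
\qquad\text{and}\qquad
\frac1L\le\eps\le\frac2L .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:uv}, $\sigma(i,j)-\tau(i,j)=\big(h(j)-h(i),\,h(i)-h(j)\big)$. Hence $\fc(\sigma,\tau)=\sum_a|h^{-1}(a)|^2$, which lies between $(\eps M)^2$ and $\eps M\cdot M$.

Let the parameters be $(b,d)$ and $(b',d')$, where by symmetry $d\le d'$. If both partial transposes are right or both are left, then $\pm h(i)=(i\bmod d)-(i\bmod d')$. This function has period $\lcm(d,d')$. Within one period, $i$ is determined by $h(i)$ and $i\bmod d$. So each value is taken at most $d$ times per period, and the value $0$ is taken at $i=0,\dots,d-1$. Therefore $\eps=d/\lcm(d,d')=1/L$.

Otherwise $\pm h(i)=(i\bmod d)-d'\lfloor i/d'\rfloor$. Since $d\le d'$, the level sets of $h$ are the intersections of a residue class modulo $d$ with an interval $[\alpha d',(\alpha+1)d')$. Therefore $\eps=\lceil d'/d\rceil/M$, while $1/L=1/(b'd)=(d'/d)/M$.
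\end{proof}

In the next two lemmas, $\sigma_1,\dots,\sigma_m$ are partial transposes, $\gamma=\gamma_m$, and sides are numbered modulo $m$.

\begin{lemma}\label{lem:mixed}
If $m\geq2$ and the sides $k$, $k+1$ lie in the same cycle $B$ of $\pi$, then $\cV(\pi)\le\eps(\sigma_k,\sigma_{k+1})$.
\end{lemma}

\begin{proof}
Put $\sigma=\sigma_k$, $\tau=\sigma_{k+1}$, $\eps=\eps(\sigma,\tau)$ and $(i,j,l)=(i_k,i_{k+1},i_{k+2})$. For $\oi\in\cA(\pi)$, formula \eqref{eq:uv} shows that
\begin{align*}
\pi(k)=k+1\quad&\text{implies}\quad h(j)=v_\sigma(i)-v_\tau(l),\\
\pi(k+1)=k\quad&\text{implies}\quad h(j)=u_\tau(l)-u_\sigma(i).
\end{align*}
Suppose that exactly $e$ of the two relations on the left hold. Then $(i,j,l)$ takes at most $\eps M^{4-e}$ values. For $e=0$ this is because $\eps\ge1/M$. For $e=1$, each pair $(i,l)$ leaves at most $\eps M$ values of $j$. For $e=2$ the same is true, and subtracting the two equations gives $i=l$.

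The triple $(i,j,l)$ determines the coordinates of $x_B$ indexed by the set $\{k,\pi(k),k+1,\pi(k+1)\}$, which has $4-e$ elements. So $x_B$ takes at most $\eps M^{|B|}$ values, and Lemma \ref{lem:count}(ii) applies.
\end{proof}

If $C$ is a union of cycles of $\pi$, then $\cA(\pi|_C)$ and $\cV(\pi|_C)$ will refer to the single polygon formed by the sides in $C$, in their cyclic order and with the same $\sigma_k$.

\begin{lemma}\label{lem:arc}
Suppose that a cycle $B$ of $\pi$ is an arc of length $q$, and that $\sigma_k=\sigma$ for all $k\in B$. Rotate the numbering so that $B=[q]$, and put $\nu=\pi|_B$. Then
\begin{equation}\label{eq:pure}
\cV(\nu)=b^{\#(\nu\gamma_q^{-1})-q}\,d^{\#(\gamma_q\nu)-q}\le1
\end{equation}
if $\sigma=\Gamma(b,d)$, and the same holds with $b$ and $d$ exchanged if $\sigma=\Ltr(b,d)$. Moreover, if $q<m$, then $\cV(\pi)=\cV(\nu)\,\cV(\pi|_{[m]\setminus B})$.
\end{lemma}

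\begin{proof}
Write $u=u_\sigma$ and $v=v_\sigma$. By \eqref{eq:uv} and the uniqueness of division with remainder, the equations defining $\cA(\nu)$ split into
\[
u(i_{\gamma_q(k)})=u(i_{\nu(k)}),\qquad v(i_k)=v(i_{\gamma_q\nu(k)})\qquad(k\in[q]).
\]
They say that $k\mapsto u(i_k)$ is constant on the cycles of $\nu\gamma_q^{-1}$, and that $k\mapsto v(i_k)$ is constant on the cycles of $\gamma_q\nu$. The constants can be chosen freely in the ranges of $u$ and $v$. This proves \eqref{eq:pure}. It also shows that each value of $i_1$ occurs in exactly $|\cA(\nu)|/M$ elements of $\cA(\nu)$.

Now let $q<m$ and $\oi\in\cA(\pi)$. The function $f=u-v$ sends $\alpha d+\beta$ to $\pm(\alpha d-\beta)$, so it is injective. By \eqref{eq:uv}, $x_k-y_k=f(i_k)-f(i_{k+1})$. Hence
\[
f(i_1)-f(i_{q+1})=\sum_{k\in B}(x_k-x_{\pi(k)})=0,
\]
and $i_1=i_{q+1}$. Thus $\cA(\pi)$ consists exactly of the concatenations of an element of $\cA(\nu)$ and an element of $\cA(\pi|_{[m]\setminus B})$ with the same first coordinate. It follows that $|\cA(\pi)|=|\cA(\nu)|\,|\cA(\pi|_{[m]\setminus B})|/M$, which is the last assertion.
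\end{proof}

\section{The criterion for asymptotic freeness}\label{sec:main}

We use two standard facts. Every non-crossing partition has a block which is an interval \cite[Remark 9.2]{ns}. The free cumulants of elements $a_1,\dots,a_n$ of a non-commutative probability space with state $\varphi$ are the unique numbers such that
\begin{equation}\label{eq:mc}
\varphi(a_{w(1)}\cdots a_{w(m)})=\sum_{\rho\in NC(m)}\ \prod_{B\in\rho}\kappa_{|B|}\big((a_{w(k)})_{k\in B}\big)
\end{equation}
for all $m$ and all $w:[m]\to[n]$, and $a_1,\dots,a_n$ are free if and only if all mixed cumulants vanish \cite[Theorem 11.20]{ns}. Here $NC(m)$ is the set of non-crossing partitions of $[m]$.

The first lemma is the computation behind \cite[Lemma 4.1]{mp2}.

\begin{lemma}\label{lem:k2}
For partial transposes $\sigma$ and $\tau$,
\[
E\,\tr(W^\sigma W^\tau)-E\,\tr(W^\sigma)\,E\,\tr(W^\tau)=\frac PM\cdot\frac{\fc(\sigma,\tau)}{M^2}.
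\]
\end{lemma}

\begin{proof}
Formula \eqref{eq:wick} with $m=1$ gives $E\,\tr(W^\sigma)=P/M$. For $m=2$, the set $\cA(\mathrm{id})$ is defined by $i_1=i_2$ and contributes $(P/M)^2$. By symmetry of $\tau$, the set $\cA((1,2))$ is defined by $\sigma(i_1,i_2)=\tau(i_1,i_2)$, so it contributes the right-hand side.
\end{proof}

For a left or right partial transpose $\sigma$ with parameters $(b,d)$, put
\[
K_q(\sigma)=\frac PM\sum_{\nu\in S_q,\ \#\nu=1}b^{\#(\nu\gamma_q^{-1})-q}\,d^{\#(\gamma_q\nu)-q}.
\]
The sum is a polynomial in $1/b$ and $1/d$. Replacing $\nu$ by $\nu^{-1}$ shows that it is symmetric in $b$ and $d$.

\begin{thm}\label{thm:moments}
Let $\tau_1,\dots,\tau_n$ be partial transposes, and let $\eps\ge1/M$ satisfy $\eps\ge\eps(\tau_s,\tau_t)$ for all $s\ne t$. For $w:[m]\to[n]$, let $NC_w(m)$ be the set of non-crossing partitions on whose blocks $w$ is constant. Then
\[
\Big|E\,\tr\big(W^{\tau_{w(1)}}\cdots W^{\tau_{w(m)}}\big)
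-\sum_{\rho\in NC_w(m)}\prod_{B\in\rho}K_{|B|}(\tau_{w(B)})\Big|
\le m!\,\max(1,P/M)^m\,\eps .
\]
\end{thm}

\begin{proof}
Take $\sigma_k=\tau_{w(k)}$ and $\gamma=\gamma_m$. Call $\pi\in S_m$ \emph{admissible} if its cycles form a partition in $NC_w(m)$. We claim that
\[
\cV(\pi)=\prod_{B\text{ cycle of }\pi}\cV(\pi|_B)\quad\text{if $\pi$ is admissible},
\qquad \cV(\pi)\le\eps\quad\text{otherwise}.
\]
We argue by induction on $m$.

If no cycle of $\pi$ is an arc, then $\pi$ is not admissible, and $\cV(\pi)\le1/M\le\eps$ by Lemma \ref{lem:count}(iii). So let $B$ be a cycle which is an arc.

If $w$ is not constant on $B$, then $\pi$ is not admissible, and $B$ contains two adjacent sides on which $w$ differs. Lemma \ref{lem:mixed} gives $\cV(\pi)\le\eps$.

Suppose that $w$ is constant on $B$. The claim is trivial if $B=[m]$. Otherwise Lemma \ref{lem:arc} gives $\cV(\pi)=\cV(\pi|_B)\cV(\pi|_{[m]\setminus B})$, with $\cV(\pi|_B)\le1$. An arc crosses no other block, so $\pi$ is admissible exactly when $\pi|_{[m]\setminus B}$ is. The claim follows from the induction hypothesis.

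Now insert the claim into \eqref{eq:wick}, divided by $M$. A permutation whose cycles are the blocks of $\rho$ is a choice of one cyclic permutation of each block. By \eqref{eq:pure}, the admissible permutations therefore contribute exactly the sum over $NC_w(m)$. Each of the others contributes at most $\max(1,P/M)^m\eps$.
\end{proof}

\begin{proof}[Proof of the Theorem]
By Lemma \ref{lem:eps}, each of (3) and (4) is equivalent to
\begin{equation}\label{eq:small}
\eps(\tau_s,\tau_t)\to0\quad\text{for all }s\ne t.
\end{equation}
Free elements satisfy $\varphi(a_sa_t)=\varphi(a_s)\varphi(a_t)$ for $s\neq t$. Since $c>0$, Lemma \ref{lem:k2} shows that (1) implies (3).

Conversely, assume \eqref{eq:small}. As $1/b_s$, $1/d_s$ and $P/M$ converge, so does each $K_q(\tau_s)$. By Theorem \ref{thm:moments}, all mixed moments converge, and their limits have the form \eqref{eq:mc} with $\kappa_q(a_s,\dots,a_s)=\lim K_q(\tau_s)$ and with all mixed cumulants equal to $0$. This is (1).

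Finally, there are countably many words in the $W^{\tau_s}$, so Theorem \ref{thm:as} below shows that (1) and (2) are equivalent.
\end{proof}

\begin{remark}\upshape
The equivalence of (1), (3) and (4) uses only $M_N\to\infty$. The proof also recovers the limit distributions found in \cite{aubrun,bn,mp1}. Indeed, $K_1=K_2=P/M$. For $q\ge3$, every term with $\nu\ne\gamma_q^{\pm1}$ in the sum defining $K_q$ is at most $1/(bd)=1/M$. Hence the $q$-th free cumulant of the limit is $c\,\lim(b^{e-q}+d^{e-q})$, where $e=\#(\gamma_q^2)$ is $1$ for odd $q$ and $2$ for even $q$.
\end{remark}

\section{Fourth moments and almost sure convergence}\label{sec:as}

In \cite{mp2}, almost sure convergence is deduced from a bound on covariances, which takes a second counting argument. We use instead the classical device of fourth moments (see \cite{bdj} for its use with random matrices). Lemma \ref{lem:count}(i) is then enough.

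\begin{thm}\label{thm:as}
Let $\sigma_1,\dots,\sigma_m$ be sequences of symmetric entry permutations, and let $Z=\Tr(W^{\sigma_1}\cdots W^{\sigma_m})$. Then $(Z-EZ)/M\to0$ almost surely.
\end{thm}

\begin{proof}
Put $Z_1=Z_2=Z$ and $Z_3=Z_4=\overline Z=\Tr(W^{\sigma_m}\cdots W^{\sigma_1})$. Expand $E(Z_1Z_2Z_3Z_4)$ by \eqref{eq:wick}, with four polygons of $m$ sides each. If $\pi\in S_{4m}$ maps a polygon to itself, its term $P^{\#\pi}M^{-4m}|\cA(\pi)|$ is the product of the terms of its restrictions to that polygon and to the rest. So, for $S\subseteq[4]$, the terms whose $\pi$ preserves each polygon in $S$ add up to
\[
\prod_{r\in S}EZ_r\cdot E\prod_{r\notin S}Z_r.
\]
By inclusion and exclusion, $E\prod_{r=1}^4(Z_r-EZ_r)$ is the sum of the terms whose $\pi$ preserves none of the four polygons.

For such a $\pi$, each orbit of the group generated by $\pi$ and $\gamma$ contains at least two polygons. There are thus at most two orbits, and Lemma \ref{lem:count}(i) gives $\cV(\pi)\le M$. Hence
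\[
E\Big|\frac{Z-EZ}{M}\Big|^4\le\frac{(4m)!\,\max(1,P/M)^{4m}}{M^2}.
\]
Since $M_N\ge N$, the right-hand side is summable in $N$. Therefore $\sum_N|(Z-EZ)/M|^4$ is almost surely finite, and its terms tend to $0$.
\end{proof}

\begin{thebibliography}{12}

\bibitem{aubrun}
G.~Aubrun, Partial transposition of random states and non-centered semicircular distributions, \textit{Random Matrices Theory Appl.} 1 (2012), 1250001.

\bibitem{bn}
T.~Banica and I.~Nechita, Asymptotic eigenvalue distributions of block-transposed Wishart matrices, \textit{J. Theoret. Probab.} 26 (2013), 855--869.

\bibitem{bdj}
W.~Bryc, A.~Dembo and T.~Jiang, Spectral measure of large random Hankel, Markov and Toeplitz matrices, \textit{Ann. Probab.} 34 (2006), 1--38.

\bibitem{mp1}
J.~A. Mingo and M.~Popa, Freeness and the partial transposes of Wishart random matrices, \textit{Canad. J. Math.} 71 (2019), 659--681.

\bibitem{mp2}
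J.~A. Mingo and M.~Popa, The partial transpose and asymptotic free independence for Wishart random matrices, II, \textit{Pacific J. Math.} 317 (2022), 387--421; arXiv:2005.04348.

\bibitem{mp3}
J.~A. Mingo and M.~Popa, On partial transposes of unitarily invariant random matrices, arXiv:2304.07430.

\bibitem{mps}
J.~A. Mingo, M.~Popa and K.~Szpojankowski, On the partial transpose of a Haar unitary matrix, arXiv:2105.04076.

\bibitem{ms}
J.~A. Mingo and R.~Speicher, \emph{Free Probability and Random Matrices}, Fields Institute Monographs 35, Springer, New York, 2017.

\bibitem{np}
I.~Nechita and S.-J. Park, Tensor free probability theory: asymptotic tensor freeness and central limit theorem, arXiv:2504.01782.

\bibitem{ns}
A.~Nica and R.~Speicher, \emph{Lectures on the Combinatorics of Free Probability}, London Math. Soc. Lecture Note Series 335, Cambridge University Press, 2006.

\bibitem{py}
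G.~Park and S.-G. Youn, A central limit theorem for partial transposes of multipartite Wishart matrices, arXiv:2405.02822.

\bibitem{popa}
M.~Popa, Asymptotic free independence and entry permutations for Gaussian random matrices, arXiv:1812.01692.

\end{thebibliography}

\end{document}
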